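\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hc}{\mathcal H(\chi)}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{A short proof that nw-nep forcing adds no dominating real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's theorem that no nw-nep forcing notion
adds a dominating real, using only K\"onig's lemma and the fact that the
set of well-founded trees is not analytic. The same idea shortens his
proof that the amoeba algebra is not of the form $\mathcal P(X)/I$ with
$I$ an $\aleph_1$-complete ideal.
\end{abstract}

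\maketitle

\section{Nw-nep forcing and dominating reals}

The theorem below is Shelah's \cite[Claim 1.2]{Sh711}; it was announced
in \cite{Sh666}. We keep his plan: make the name countable, then find
sets of conditions which an ill-founded model wrongly believes to be
predense. He obtains these sets from a tree of conditions, a second name
for a fast-growing branch of that tree, ladder systems, and fronts
defined by ordinal labellings, and he takes the model from \cite{Ke71}.
None of this is needed here, as the sets can be read directly off the
given name.

The observation that permits this is not new: by K\"onig's lemma, a
dominating real detects which ground model trees are well-founded. It is
the key step in an unpublished argument of Hjorth, reproduced in
\cite[\S2]{Ro26}. As I recall, it also underlies Zapletal's closely
related theorem that a proper forcing $P_I$, with $I$ a
$\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ $\sigma$-ideal, adds no
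dominating real \cite[\S3.8]{Za08}. Neither result is used below. The
contribution of this note is to apply the observation to Shelah's
candidates.

As in \cite{Sh711}, $p\le q$ means that $q$ is stronger. A set
$\mathcal I$ of conditions is \emph{predense above} $q$ if every
$r\ge q$ is compatible with a member of $\mathcal I$. Trees are subtrees
of ${}^{\omega>}\omega$, branches are infinite, and $s\lhd d$ means that
$s$ is an initial segment of $d$.

\begin{definition}[\cite{Sh711}]
Fix an uncountable strong limit cardinal $\chi$, and a forcing notion
$\Q$ whose conditions are reals, given by formulas defining its domain
and its quasi-order.

1) A \emph{candidate} is a countable $N_0\prec(\Hc,\in)$ containing the
parameters of these formulas, or an elementary extension $N$ of such an
$N_0$ with no new natural numbers. It need not be well-founded. Reals
and trees of $N$ are identified with the actual reals and trees that
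they determine.

2) A condition is \emph{$(N,\Q)$-generic} if it forces that
$\dot G\cap\Q^N$ is $\le^N$-directed and meets
$\mathcal I^N=\{a:N\models a\in\mathcal I\}$ whenever $N\models$
``$\mathcal I\subseteq\Q$ is predense''.

3) $\Q$ is \emph{nw-nep} if the two formulas are $\Sigma^1_1$ and, for
every candidate $N$, each member of $\Q^N$ has an $(N,\Q)$-generic
extension.
\end{definition}

Only countable candidates will be used.

\begin{theorem}\label{main}
No nw-nep forcing notion adds a dominating real.
\end{theorem}

\begin{proof}
Suppose that $\Q$ is nw-nep, that $\dot d$ names a member of
${}^\omega\omega$, and that $p$ forces $f\le^*\dot d$ for all
$f\in{}^\omega\omega\cap\mathbf V$. For $s\in{}^{\omega>}\omega$ let
$D_s=\{a\in\Q:a\Vdash s\lhd\dot d\,\}$. Take a countable candidate
$M\prec\Hc$ containing $p$ and $\langle D_s\rangle_s$, take an
$(M,\Q)$-generic $q\ge p$, and put $A_s=D_s\cap M$. Below, $G$ always
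denotes a $\mathbf V$-generic filter containing $q$, and $d=\dot d[G]$.
Each set $\bigcup\{D_s:s\in{}^n\omega\}$ is dense and belongs to $M$, so

\begin{itemize}
\item[$(*)_1$] $G$ meets $A_s$ if and only if $s\lhd d$.
\end{itemize}

For a tree $T$ and $k<\omega$, say that $s\in{}^n\omega$ \emph{blocks}
$(T,k)$ if no $t\in T\cap{}^n\omega$ satisfies $t(i)\le s(i)+k$ for all
$i<n$. Let
\[
 \mathcal I_{T,k}=\bigcup\{A_s: s\text{ blocks }(T,k)\}.
\]

\begin{itemize}
\item[$(*)_2$] If $T$ is well-founded, then every $\mathcal I_{T,k}$ is
predense above $q$.
\end{itemize}
[Why? Having a rank function, $T$ stays well-founded in $\mathbf V[G]$.
Its nodes lying pointwise below $d+k$ form a finitely branching tree,
which by K\"onig's lemma has an empty level $n$. So $d\res n$ blocks
$(T,k)$, and $G$ meets $\mathcal I_{T,k}$ by $(*)_1$.]

\begin{itemize}
\item[$(*)_3$] If $T$ has a branch $b\in\mathbf V$, then $G$ misses some
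$\mathcal I_{T,k}$.
\end{itemize}
[Why? As $b\le^*d$, there is $k$ with $b\le d+k$ pointwise. Then no
initial segment of $d$ blocks $(T,k)$; use $(*)_1$.]

\smallskip
Fix a countable candidate $N_0\prec\Hc$ containing $q$ and
$\langle A_s\rangle_s$.

\begin{itemize}
\item[$(*)_4$] There are a countable candidate $N\succ N_0$ and a tree
$T\in N$ such that $N\models$ ``$T$ is well-founded'', although $T$ has
a branch in $\mathbf V$.
\end{itemize}
[Why? Let $S$ be the set of trees $T$ such that some countable candidate
$N\succ N_0$ contains $T$ and believes it well-founded. This says that
there exist a relation $E$ on $\omega$, a map $e:N_0\to\omega$ and
$\tau\in\omega$ such that $e$ is elementary into $(\omega,E)$, every
$E$-member of $e(\omega)$ is some $e(n)$, $(\omega,E)\models$ ``$\tau$
is a well-founded tree'', and $T=\{s:e(s)\mathrel E\tau\}$. These
conditions are Borel, so $S$ is analytic. By L\"owenheim--Skolem, $S$
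contains every well-founded tree. The set of well-founded trees is not
analytic \cite[27.1, 31.2]{Kc95}, so $S$ also contains a tree with a
branch.]

\smallskip
The model $N$ computes each $\mathcal I_{T,k}$ correctly. Indeed,
blocking depends on only finitely much of $T$; and $N$ adds no members
to $A_s$, because $A_s$ is countable in $N_0$ and $N$ has no new natural
numbers. Since $(*)_2$ holds in $\Hc$, it holds in $N$. So $N$ believes,
for every $k$, that
$\mathcal I_{T,k}\cup\{a:a\perp q\}$ is predense.

Let $r\ge q$ be $(N,\Q)$-generic and let $r\in G$. Then $G\cap\Q^N$
meets each of these sets. Being $\le^N$-directed and containing $q$, it
has no member which $N$ believes incompatible with $q$. Hence $G$ meets
every $\mathcal I_{T,k}$, contrary to $(*)_3$.
\end{proof}

\section{The bounding number and amoeba forcing}

This section is not needed for Theorem \ref{main}. In
\cite[1.3]{Sh711} the next result is derived from the upward
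absoluteness of ``this finite set is predense above these two
conditions'', which for amoeba forcing is then checked by a measure
computation. We need only the case of the empty set, that is,
incompatibility. For Laver and Mathias forcing, Brendle \cite{Bn95} had
already obtained the stronger conclusion $\mathfrak d=\aleph_1$.

\begin{proposition}\label{bound}
Let $\Q$ be proper, and let ``$a\in\Q$'', ``$a\le a'$'' and
``$a\perp a'$'' be upward absolute from countable candidates, as they
are when all three are $\Sigma^1_1$. If $p$ forces that $\dot d$ is a
dominating real, then $p$ forces $\mathfrak b=\aleph_1$.
\end{proposition}

\begin{proof}
Let $W$ be a set of $\aleph_1$ well-founded trees whose ranks are
unbounded in $\omega_1$. For $T\in W$ let $\dot h_T(k)$ name the least
$n$ such that $\dot d\res n$ blocks $(T,k)$; it exists by K\"onig's
lemma, as in $(*)_2$. It suffices to show that $p$ forces
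$\{\dot h_T:T\in W\}$ to be unbounded. So suppose that $q\ge p$ forces
$\dot h_T\le^*\dot h$ for all $T\in W$.

By properness we may strengthen $q$ and find countable sets $A_{k,s}$ of
conditions forcing $s=\dot d\res\dot h(k)$, such that
$\bigcup_sA_{k,s}$ is predense above $q$ for each $k$. Every $T\in W$
satisfies:

\begin{itemize}
\item[$\circledast$] there are $r\ge q$ and $k_0$ such that $r\perp a$
whenever $k\ge k_0$, $a\in A_{k,s}$ and $s$ does not block $(T,k)$.
\end{itemize}
[Why? Let $r$ force $\dot h_T(k)\le\dot h(k)$ for all $k\ge k_0$, and
note that extensions of blocking sequences are blocking.]

\smallskip
Take a countable candidate $N_0\prec\Hc$ containing $q$, $W$ and
$\langle A_{k,s}\rangle_{k,s}$, and repeat the argument for $(*)_4$ with
``$T\in W$'' in place of ``$T$ is well-founded''. The resulting analytic
set $S$ contains $W$. The ranks of an analytic set of well-founded trees
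are bounded below $\omega_1$ \cite[31.2]{Kc95}. So we get a countable
candidate $N\succ N_0$ and a tree $T$ with a branch $b\in\mathbf V$ such
that $N\models T\in W$.

Thus $\circledast$ holds for $T$ in $N$. As before, $N$ is correct about
blocking and about the sets $A_{k,s}$. By upward absoluteness, its
witnesses $r,k_0$ therefore work in $\mathbf V$. Let $G\ni r$ be generic
and $d=\dot d[G]$. Choose $k\ge k_0$ with $b\le d+k$ pointwise, and then
$s$ and $a\in G\cap A_{k,s}$. Since $s\lhd d$, it does not block
$(T,k)$. So $r\perp a$, although both lie in $G$.
\end{proof}

Amoeba forcing consists of the trees $p\subseteq{}^{\omega>}2$ with
$\Leb(\lim p)>1/2$, ordered by reverse inclusion.

\begin{claim}\label{amoeba}
Amoeba forcing satisfies the assumptions of Proposition \ref{bound},
with $p$ the trivial condition, and so it forces
$\mathfrak b=\aleph_1$.
\end{claim}

\begin{proof}
These verifications are standard. The forcing is c.c.c.\ because the
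measure algebra is separable. The function
$p\mapsto\Leb(\lim p)=\inf_n2^{-n}|p\cap{}^n2|$ is Borel, and $p\perp q$
if and only if $\Leb(\lim(p\cap q))\le1/2$. So all three relations are
Borel.

To find a dominating real, fix pairwise disjoint sets
$u_{n,j}\subseteq\omega$ with $|u_{n,j}|=n+1$, and let $C_{n,j}$ be the
clopen set of all $x\in{}^\omega2$ vanishing on $u_{n,j}$. The generic
closed set $K=\lim\bigcap G$ has measure at least $1/2$. For fixed $n$
the sets $C_{n,j}$ are independent and have equal positive measure, so
only finitely many of them miss $K$. Let $d(n)$ bound their indices $j$.
Given a condition $p$ and $f\in{}^\omega\omega\cap\mathbf V$, the closed
set $\lim p\setminus\bigcup_{n\ge m}C_{n,f(n)}$ has measure $>1/2$ for
large $m$. Its tree is an extension of $p$ forcing $f(n)\le d(n)$ for
all $n\ge m$.
\end{proof}

The last step is the generic ultrapower argument of \cite[1.6]{Sh711},
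which goes back to \cite{GiSh357}, written in terms of functions on $X$.

\begin{conclusion}
If $I$ is an $\aleph_1$-complete ideal on a set $X$, then
$\mathcal P(X)/I$ is not isomorphic to the Boolean algebra of amoeba
forcing, nor to that of any Suslin c.c.c.\ forcing which forces the
existence of a dominating real.
\end{conclusion}

\begin{proof}
Otherwise $\mathcal P(X)/I$ is c.c.c., adds a dominating real and forces
$\mathfrak b=\aleph_1$, by Proposition \ref{bound} and Claim
\ref{amoeba}. By Ulam's theorem \cite[Ch.~10]{Je03}, no proper
$\aleph_1$-complete $\aleph_1$-saturated ideal on $\omega_1$ contains
all singletons. Hence $I$ is closed under unions of $\aleph_1$ sets: if
pairwise disjoint sets $Y_\alpha\in I$ $(\alpha<\omega_1)$ had an
$I$-positive union, then
$\{Z\subseteq\omega_1:\bigcup_{\alpha\in Z}Y_\alpha\in I\}$ would be
such an ideal.

Since $I$ is $\aleph_1$-complete, each name for a member of
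${}^\omega\omega$ is represented by a function $F:X\to{}^\omega\omega$,
and $F\le^*F'$ is forced exactly when $F(x)\le^*F'(x)$ for $I$-almost
all $x$. Let $F$ represent a dominating real. Any $\aleph_1$ ground
model functions are simultaneously dominated by $F(x)$ for almost all
$x$, so $\mathfrak b>\aleph_1$ in $\mathbf V$. Given names $F_\alpha$
$(\alpha<\omega_1)$, we can therefore choose, for each $x$, a function
$H(x)$ dominating all the $F_\alpha(x)$. Then $H$ is forced to dominate
every $F_\alpha$. So $\mathfrak b>\aleph_1$ is forced, a contradiction.
\end{proof}

\end{document}
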